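# The exact heat kernel on homogeneous bundles over noncompact symmetric spaces via integrating over the isotropy algebra

Claude

*Autonomous unpublished manuscript*

**Abstract**

The heat kernel of the Laplace operator on an arbitrary homogeneous vector bundle over a symmetric space of noncompact type is calculated exactly, for all times and all pairs of points. It is given by a convergent integral of elementary matrix functions over the isotropy algebra. It follows that the kernel is the parallel transport times a positive definite matrix, that it obeys two-sided Gaussian bounds and a Harnack inequality, and that it is the Borel sum of its short-time expansion. The Riemannian and sub-Riemannian heat kernels on the group of isometries are obtained in the same form.

## 1. Introduction

The kernel $U(t|x,x')$ of the operator $\exp(t\Box)$, where $\Box=g^{\mu\nu}\nabla_\mu\nabla_\nu$ acts on a vector bundle over a $d$-dimensional Riemannian manifold $M$, determines the propagators and the spectral invariants of the fields on $M$. We calculate it for symmetric spaces, i.e. under the condition
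$$
\nabla_\mu R_{\alpha\beta\gamma\delta}=0. \tag{1}
$$

Avramidi [1] expressed the scalar heat kernel *diagonal* on such spaces as a formal integral over the isotropy algebra, and later extended this to bundles [2]. For spaces of noncompact type the diagonal formula is now an exact theorem. It is a special case of Bismut's evaluation of semisimple orbital integrals [3], and it has been used to find the large-time behaviour of the diagonal [4]. Orbital integrals, however, are integrals of the fibre trace over conjugacy classes, and they do not give the kernel at two distinct points.

Off the diagonal the scalar kernel is well understood [5-7]. In particular, Flensted-Jensen [6] reduced it to the elementary kernel of a complex group. For bundles there are spectral expansions in matrix spherical functions [8], and explicit formulae in special cases, mainly on hyperbolic spaces [9,10]. To our knowledge no explicit formula has been available for a general bundle.

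We prove such a formula for *every* homogeneous bundle over *every* symmetric space of noncompact type, at *all* pairs of points. On the diagonal it reduces to the formula of [1-3], and for the trivial bundle to that of [6]. The proof combines the averaging of [1] with the group case of Flensted-Jensen's duality [6,11], which we rederive in the form needed.

Let $M=G/H$ be of noncompact type, with $G$ simply connected. We use the standard structure theory [12]. The algebra of isometries splits as $\mathfrak g=\mathfrak p\oplus\mathfrak h$, where $\mathfrak p=T_{x'}M$ and $\mathfrak h=[\mathfrak p,\mathfrak p]$ is the isotropy algebra. We put $p=\dim\mathfrak h$ and $D=d+p$. The metric on $\mathfrak p$ extends to an invariant form $\gamma$ on $\mathfrak g$ that is negative definite on $\mathfrak h$. We give $\mathfrak h$ the metric $-\gamma$ and the corresponding Lebesgue measure $d\omega$. Orthonormal bases of $\mathfrak p$ and $\mathfrak h$ are denoted by $P_a$ and $L_j$.

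A homogeneous bundle is defined by a representation $\tau$ of $\mathfrak h$ by anti-Hermitian matrices on a finite-dimensional space $V$. Its sections are the functions $\varphi:G\to V$ with $\varphi(gh)=\tau(h)^{-1}\varphi(g)$. We use the canonical connection, for which $\varphi$ is parallel along the geodesic $ge^{sX}H$, $X\in\mathfrak p$, when $\varphi(ge^{sX})$ is constant. All tensor and spinor bundles are of this kind. Regarding $P_a$ and $L_j$ as left-invariant vector fields, one has
$$
\Box=\sum_aP_a^2=\Omega-\mathcal C,\qquad
\Omega=\sum_aP_a^2-\sum_jL_j^2,\qquad
\mathcal C=-\sum_j\tau(L_j)^2\ge0 . \tag{2}
$$
The matrix $\mathcal C$ commutes with $\tau$. On differential forms $-\Omega$ is the Hodge Laplacian (Kuga's lemma).

Extend $\gamma$ and $\tau$ complex-linearly, and let $G_{\mathbb C}$ be the adjoint group of $\mathfrak g_{\mathbb C}$. The form $\gamma$ is positive definite on
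$$
\mathfrak n=\mathfrak p\oplus i\mathfrak h ,
$$
and we write $|Z|^2=\gamma(Z,Z)$ there. In an orthonormal basis of $\mathfrak n$ the matrices $\operatorname{ad}Z$, $Z\in\mathfrak n$, are Hermitian. The exponential is an analytic diffeomorphism of $\mathfrak n$ onto the set $N$ of positive definite matrices in $G_{\mathbb C}$. Therefore
$$
Z(X,\omega)=\log\left(e^{X/2}e^{i\omega}e^{X/2}\right)\in\mathfrak n \tag{3}
$$
is defined and analytic for *all* $X\in\mathfrak p$ and $\omega\in\mathfrak h$. We also need the determinants
$$
J(Z)=\det{}_{\mathfrak g}\frac{\sinh(\operatorname{ad}Z/2)}{\operatorname{ad}Z/2}\ge1,\qquad
J_H(\omega)=\det{}_{\mathfrak h}\frac{\sinh(i\operatorname{ad}\omega/2)}{i\operatorname{ad}\omega/2}\ge1 . \tag{4}
$$

Finally, let $\rho$ be the length of the half-sum of the positive roots of $\mathfrak g_{\mathbb C}$. By the Freudenthal–de Vries formula,
$$
\rho^2=\frac1{24}\operatorname{tr}\operatorname{ad}(\Omega)=-\frac18R-\frac16R_H, \tag{5}
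$$
where $R$ is the scalar curvature of $M$ and $R_H=\frac14\sum_j\operatorname{tr}_{\mathfrak h}(\operatorname{ad}L_j)^2$ is the constant of [1].

## 2. Heat kernel

Let $x=\exp_{x'}X$ and $r=|X|$, and let $\mathcal P(x,x')$ be the parallel transport from $x'$ to $x$ along the geodesic.

**Theorem 1.** *For all $t>0$ and all $x,x'\in M$,*
$$
U(t|x,x')=\mathcal P(x,x')\,e^{-t\mathcal C}F(t|X),\qquad
F(t|X)=\int_{\mathfrak h}d\omega\;W(t|X,\omega)\,e^{i\tau(\omega)}, \tag{6}
$$
*where, with $Z=Z(X,\omega)$ given by (3),*
$$
W(t|X,\omega)=(4\pi t)^{-D/2}\,J_H(\omega)\,J(Z)^{-1/2}
\exp\left\{-\frac{|Z|^2}{4t}-\rho^2t\right\}. \tag{7}
$$
*The integral converges absolutely. The weight $W$ is positive, does not depend on the bundle, and is even in $X$ and in $\omega$ separately.*

**Proof.** We construct a solution of the scalar heat equation on $N$, transfer it to $G$, and identify the result with the heat kernel.

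*Step 1. The weight.* Give $N$ the metric $\gamma(n^{-1}dn,n^{-1}dn)$. The group $G_{\mathbb C}$ acts on it transitively by the isometries $n\mapsto gng^*$. Thus $N$ is the symmetric space of a complex semisimple group. It has nonpositive curvature, and its scalar heat kernel is [5]
$$
k(t|n,m)=(4\pi t)^{-D/2}J(Y)^{-1/2}\exp\left\{-\frac{|Y|^2}{4t}-\rho^2t\right\},\qquad
Y=\log\left(n^{-1/2}mn^{-1/2}\right), \tag{8}
$$
with $|Y|=\operatorname{dist}_N(n,m)$.

Let $\theta$ be the complex-linear automorphism of $\mathfrak g_{\mathbb C}$ equal to $-1$ on $\mathfrak p$ and to $1$ on $\mathfrak h$. From (3),
$$
Z(-X,\omega)=\theta Z(X,\omega),\qquad Z(-X,-\omega)=-Z(X,\omega).
$$
Both $\theta$ and the change of sign preserve $|Z|$ and $J(Z)$. Hence $W$ is even in each variable, and
$$
W(t|X,\omega)=J_H(\omega)\,k(t|e^{X},e^{i\omega}). \tag{9}
$$
Moreover, $|Z|=\operatorname{dist}_N(e^{-X},e^{i\omega})$. In nonpositive curvature the exponential map does not decrease distances. Together with the triangle inequality this gives
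$$
r^2+|\omega|^2\le|Z|^2\le(r+|\omega|)^2 . \tag{10}
$$

*Step 2. A solution on $N$.* For $Y\in\mathfrak n$ one has
$$
e^{-Y/2}(de^{Y})e^{-Y/2}=\frac{\sinh(\operatorname{ad}Y/2)}{\operatorname{ad}Y/2}\,dY . \tag{11}
$$
So the submanifold $N_0=\exp(i\mathfrak h)$ has the Riemannian volume element $dm=J_H(\omega)d\omega$. Define $T$ on $N_0$ by $T(e^{i\omega})=e^{i\tau(\omega)}$, and put
$$
u(t|n)=\int_{N_0}dm\;k(t|n,m)\,T(m). \tag{12}
$$
The factors $J_H$ and $\|T\|$ grow at most exponentially in $|\omega|$, while $\operatorname{dist}_N(n,e^{i\omega})\ge|\omega|-\operatorname{dist}_N(n,1)$. The integral therefore converges absolutely and locally uniformly in $(t,n)$. Hence $u$ is a weak solution, and so a smooth solution, of
$$
\partial_tu=\Delta_Nu, \tag{13}
$$
where the scalar Laplacian $\Delta_N$ acts on each matrix element. By (9), $u(t|e^X)=F(t|X)$.

Let $H_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak h_{\mathbb C}$. It maps to $G_{\mathbb C}$ and, through $\tau$, to $GL(V)$. Under both maps $H$ goes to unitary matrices and $\exp(i\mathfrak h)$ to positive ones. For $a\in H_{\mathbb C}$ write the polar decomposition $ae^{i\omega/2}=e^{i\omega'/2}h$ with $h\in H$. Then $ae^{i\omega}a^*=e^{i\omega'}$ holds in both matrix groups. Thus the isometry $m\mapsto ama^*$ preserves $N_0$, and $T(ama^*)=\tau(a)T(m)\tau(a)^*$. Changing the variable in (12) we get
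$$
u(t|ana^*)=\tau(a)\,u(t|n)\,\tau(a)^* . \tag{14}
$$

Every element of $G$ is uniquely of the form $e^Xh$, so we can define a smooth function on $G$ by
$$
\Phi(t|e^Xh)=F(t|X)\,\tau(h).
$$
For $a=h\in H$, eq. (14) reads $F(t|\operatorname{Ad}_hX)=\tau(h)F(t|X)\tau(h)^{-1}$. Consequently
$$
\Phi(t|h_1gh_2)=\tau(h_1)\,\Phi(t|g)\,\tau(h_2). \tag{15}
$$

*Step 3. Transfer to $G$.* Consider
$$
\Psi(X,\eta)=e^{\eta/2}e^Xe^{\eta/2},\qquad X\in\mathfrak p,\quad\eta\in\mathfrak h_{\mathbb C}.
$$
For $\eta\in\mathfrak h$ this formula defines a map into $G$, and for $\eta\in i\mathfrak h$ a map into $N$. Write $\hat X=\operatorname{ad}X$ and $\hat\eta=\operatorname{ad}\eta$. In both cases $\gamma(\Psi^{-1}d\Psi,\Psi^{-1}d\Psi)=\gamma(\vartheta,\vartheta)$, where
$$
\vartheta=\operatorname{Ad}(e^{X/2}e^{\eta/2})\,\Psi^{-1}d\Psi
=\frac{\sinh(\hat X/2)}{\hat X/2}\,dX
+\left(e^{-\hat X/2}\,\frac{1-e^{-\hat\eta/2}}{\hat\eta}
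+e^{\hat X/2}\,\frac{e^{\hat\eta/2}-1}{\hat\eta}\right)d\eta . \tag{16}
$$
At $\eta=0$ the second term equals $\cosh(\hat X/2)\,d\eta$. The operator $\hat X^2$ preserves $\mathfrak p$ and $\mathfrak h$ and has nonnegative eigenvalues, so $\vartheta$ is invertible there. Hence, near any point $(X,0)$, the slice $\eta\in\mathfrak h$ gives coordinates on $G$, and the slice $\eta\in i\mathfrak h$ gives coordinates on $N$.

Let $\mathsf g_{AB}$ be the components of $\gamma(\vartheta,\vartheta)$ in the variables $(X^a,\eta^j)$. They are holomorphic in $\eta$. So are, near $(X,0)$, the coefficients of the operator
$$
\mathcal L=(\det\mathsf g)^{-1/2}\,\partial_A\,(\det\mathsf g)^{1/2}\,\mathsf g^{AB}\partial_B .
$$
This expression is covariant under the linear substitution $\eta=i\omega$. Therefore, on functions holomorphic in $\eta$, the operator $\mathcal L$ restricts on each slice to the Laplace–Beltrami operator of that slice. On $N$ this is $\Delta_N$. On $G$, with its bi-invariant metric $\gamma$, it is $\Omega$.

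Now apply $\mathcal L$ to the function
$$
e^{\tau(\eta)/2}\,F(t|X)\,e^{\tau(\eta)/2},
$$
which is entire in $\eta$. By (15) it equals $\Phi\circ\Psi$ on the first slice. By (14) it equals $u\circ\Psi$ on the second. The two slices meet at $\eta=0$, and so
$$
(\Omega\Phi)(t|e^X)=(\Delta_Nu)(t|e^X)=\partial_tF(t|X).
$$
Since $\Omega$ commutes with right translations, we obtain on all of $G$
$$
\partial_t\Phi=\Omega\Phi . \tag{17}
$$

*Step 4. Initial condition and uniqueness.* For a smooth compactly supported section $\varphi$ put
$$
\varphi_t(g)=\int_Md(g'H)\;\Phi(t|g^{-1}g')\,\varphi(g')
=\int_{\mathfrak p}dX\;j(X)\,F(t|X)\,\varphi(ge^X), \tag{18}
$$
where $j(X)=\det_{\mathfrak p}(\sinh\hat X/\hat X)$ is the volume density in normal coordinates. By (15), $\varphi_t$ is a well-defined section. The operator $\Omega$ commutes with translations and with inversion, so (17) gives $\partial_t\varphi_t=\Omega\varphi_t$.

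By (4) and (10) there is a constant $c_1$ such that
$$
j(X)\,W(t|X,\omega)\,\|e^{i\tau(\omega)}\|
\le(4\pi t)^{-D/2}\exp\left\{-\frac{r^2+|\omega|^2}{4t}+c_1(r+|\omega|)\right\}. \tag{19}
$$
Rescale $X$ and $\omega$ by $\sqrt t$ in (18) and (6). Since $t^{-1/2}Z(\sqrt tX,\sqrt t\omega)\to X+i\omega$, dominated convergence shows that $\varphi_t\to\varphi$ pointwise and boundedly as $t\to0$. By (19) and Schur's test, $\varphi_t$ is also bounded in $L^2$ on bounded time intervals.

The difference $w=e^{-t\mathcal C}\varphi_t-e^{t\Box}\varphi$ thus solves $\partial_tw=\Box w$. It is bounded in $L^2$ on bounded time intervals and tends to zero in $L^2_{\rm loc}$ as $t\to0$. Let $\chi$ be a compactly supported cutoff equal to $1$ on a ball of radius $\ell$, with $|d\chi|\le1/\ell$. Then
$$
\frac d{dt}\|\chi w\|^2=-2\|\nabla(\chi w)\|^2+2\big\||d\chi|\,w\big\|^2\le2\ell^{-2}\|w\|^2 .
$$
Integrating in $t$ and letting $\ell\to\infty$ we find $w=0$.

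The kernel of $e^{t\Box}$ is therefore $e^{-t\mathcal C}\Phi(t|g^{-1}g')$. Take $g=e^X$ and $g'=1$, which amounts to identifying the two fibres by $\mathcal P$. Since $F(t|-X)=F(t|X)$, we obtain (6). ∎

## 3. Heat kernel diagonal and asymptotic expansion

At $X=0$ we have $Z=i\omega$, and $J(i\omega)$ splits into determinants over $\mathfrak h$ and $\mathfrak p$. Using (5) we get
$$
\begin{aligned}
U(t)\big|_{diag}={}&(4\pi t)^{-D/2}\int_{\mathfrak h}d\omega\;
\det{}_{\mathfrak h}\left(\frac{\sinh(i\operatorname{ad}\omega/2)}{i\operatorname{ad}\omega/2}\right)^{1/2}
\det{}_{\mathfrak p}\left(\frac{\sinh(i\operatorname{ad}\omega/2)}{i\operatorname{ad}\omega/2}\right)^{-1/2}\\
&\times\exp\left\{-\frac{|\omega|^2}{4t}+\left(\frac18R+\frac16R_H-\mathcal C\right)t\right\}e^{i\tau(\omega)} .
\end{aligned} \tag{20}
$$
For trivial $\tau$ this is eq. (35) of [1] on the contour $i\mathfrak h$. Its trace is Bismut's formula [3] at the identity.

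As an off-diagonal check, take the hyperbolic plane of curvature $-1$ with a constant magnetic field, $\tau(L)=ib$. Here $\rho^2=1/4$ and $\mathcal C=b^2$. The trace of $e^Z$ in the two-dimensional representation gives $\cosh(z/2)=\cosh(r/2)\cosh(\omega/2)$ for $z=|Z|$. With $z$ as the integration variable, (6) becomes
$$
F(t|X)=\frac{\sqrt2\,e^{-t/4}}{(4\pi t)^{3/2}}\int_r^\infty
\frac{z\,e^{-z^2/4t}\,dz}{\sqrt{\cosh z-\cosh r}}\,
\cosh\left(2b\operatorname{arcosh}\frac{\cosh(z/2)}{\cosh(r/2)}\right), \tag{21}
$$
which is the classical result of McKean and Fay [9].

The formula of [1] left room for contributions invisible in the expansion at $t\to0$. We now show that the expansion determines the whole kernel, on and off the diagonal. For scalar kernels on analytic manifolds, the local convergence of the Borel transform at nearby points was proved in [13].

**Theorem 2.** *For every $X$ there is an asymptotic expansion*
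$$
F(t|X)\sim(4\pi t)^{-d/2}e^{-r^2/4t-\rho^2t}\sum_{n\ge0}b_n(X)\,t^n,\qquad t\to0 . \tag{22}
$$
*The series $B(s)=\sum_nb_n(X)s^{n+p/2-1}/\Gamma(n+p/2)$ converges for small $s>0$ and continues analytically along the whole positive axis. For all $t>0$,*
$$
F(t|X)=(4\pi t)^{-d/2}e^{-r^2/4t-\rho^2t}\;t^{-p/2}\int_0^\infty ds\;e^{-s/t}B(s). \tag{23}
$$

**Proof.** The function $\psi(\omega)=(|Z|^2-r^2)/4$ is analytic and vanishes at $\omega=0$. By (10), $\psi\ge|\omega|^2/4$. Hence $\psi$ is proper and has a nondegenerate minimum at the origin.

The curves $\lambda\mapsto e^{i\lambda\omega}$ are geodesics of $N$, along which the squared distance to a point is convex. So $\omega^j\partial_j\psi\ge\psi>0$ for $\omega\ne0$. Each level set $\psi=s>0$ is therefore a radial graph that depends analytically on $s$. It follows that
$$
B(s)=(4\pi)^{-p/2}\frac d{ds}\int_{\psi<s}d\omega\;J_H(\omega)J(Z)^{-1/2}e^{i\tau(\omega)}
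$$
is analytic for $s>0$. With this $B$, eq. (23) is just (6).

By the analytic Morse lemma, $\psi=|y|^2$ in suitable analytic coordinates $y$ near the origin. Odd powers of $y$ integrate to zero over spheres, so near $s=0$ the function $B$ is $s^{p/2-1}$ times a convergent power series. Watson's lemma now gives (22) with the stated relation between the coefficients. ∎

The matrices $b_n(X)$ are found by rescaling $\omega\to\sqrt t\,\omega$ in (6) and taking Gaussian moments. In particular they are analytic in $X$.

They also give the expansion on the compact dual $M_c$, which is the case considered in [1]. In normal coordinates and the parallel frame, the metric and the connection form of $M$ are read off from $e^{-X}de^X$:
$$
\left|\frac{\sinh\hat X}{\hat X}\,dX\right|^2,\qquad
\tau\left(\frac{1-\cosh\hat X}{\hat X}\,dX\right).
$$
The substitution $X\to iX$ turns them into minus the metric of $M_c$ and the connection form of $M_c$. So $(t,X)\to(-t,iX)$ turns one heat equation into the other, and it preserves $r^2/t$. The formal solution of the heat equation with a given normalization at $X=0$ is unique [14]. Hence, near the diagonal,
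$$
U_c(t|x,x')\sim(4\pi t)^{-d/2}e^{-r^2/4t}\,\mathcal P(x,x')\,e^{t(\rho^2+\mathcal C)}\sum_{n\ge0}b_n(iX)(-t)^n . \tag{24}
$$
This extends the generating function of [1,2] to all off-diagonal heat kernel coefficients.

## 4. Positivity and bounds

The matrix $e^{i\tau(\omega)}$ is positive definite, so there are no cancellations in (6). This gives lower bounds, which the maximum principle does not provide for systems. Inequalities between matrices are meant in the sense of Hermitian forms. We denote the scalar heat kernel by $F_0$ and put $c=\|\mathcal C\|$.

**Theorem 3.** *The matrix $F(t|X)$ is Hermitian, and for all $t>0$ and all $X$,*
$$
F(t|X)\ge F_0(t|X)\cdot\mathbb 1>0, \tag{25}
$$
$$
\exp\left\{-r\left(\rho+\sqrt{\rho^2+c+\frac D{2t}}\right)\right\}F(t|0)\;\le\;e^{r^2/4t}F(t|X)\;\le\;F(t|0). \tag{26}
$$
*Moreover, if $t_2>t_1>0$ and $\delta$ is the distance between $\exp_{x'}X_1$ and $\exp_{x'}X_2$, then*
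$$
F(t_2|X_2)\ge\left(\frac{t_1}{t_2}\right)^{D/2}
\exp\left\{-\frac{\big(\delta+2\rho(t_2-t_1)\big)^2}{4(t_2-t_1)}\right\}F(t_1|X_1). \tag{27}
$$

**Proof.** Since $W$ is even in $\omega$, we may replace $e^{i\tau(\omega)}$ in (6) by $\cosh(i\tau(\omega))\ge\mathbb 1$. As $\int W\,d\omega=F_0$, this proves (25).

For the other bounds we first estimate $J$. Hermitian matrices $a,b$ satisfy
$$
\|e^{a+b}\|\le\|e^{a/2}e^be^{a/2}\|\le\|e^a\|\,\|e^b\|,
$$
the first inequality being Segal's [15]. Apply this to all exterior powers, noting that equality holds for the determinants. For the decreasingly ordered eigenvalues one obtains the majorizations
$$
\lambda(a+b)\prec\lambda\big(\log(e^{a/2}e^be^{a/2})\big)\prec\lambda(a)+\lambda(b).
$$
Now $\log J(Y)=\operatorname{tr}f(\operatorname{ad}Y)$, where $f(y)=\log\frac{\sinh(y/2)}{y/2}$ is convex and $|f'|\le1/2$. The nonzero eigenvalues of $\operatorname{ad}A$, $A\in\mathfrak n$, are values of roots, so that $\operatorname{tr}|\operatorname{ad}A|\le4\rho|A|$. Sums of convex functions increase under majorization. Hence, for $A,Y\in\mathfrak n$,
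$$
J(A+Y)\le J\big(\log(e^{A/2}e^Ye^{A/2})\big)\le e^{2\rho|A|}J(Y). \tag{28}
$$
The function $\log J$ is convex on $\mathfrak n$, being the trace of a convex function, and it takes the same value at $\pm X+i\omega$. So $J(X+i\omega)\ge J(i\omega)$. Combining this with (28) and (10) we get
$$
e^{-\rho r-r|\omega|/2t}\,W(t|0,\omega)\le e^{r^2/4t}\,W(t|X,\omega)\le W(t|0,\omega). \tag{29}
$$
The upper bound in (26) follows by integration.

For the lower bound we may assume $\tau$ irreducible, so that $\mathcal C=c\mathbb 1$. Fix a nonzero $v\in V$, put $\phi(t)=\langle v,F(t|0)v\rangle$, and introduce the probability measure
$$
d\mu=\phi(t)^{-1}\,W(t|0,\omega)\,\langle v,e^{i\tau(\omega)}v\rangle\,d\omega .
$$
The function $e^{-ct}\phi(t)=\|U(t/2|\cdot,x')v\|_{L^2}^2$ does not increase, because $\Box\le0$. Differentiating (7) in $t$ we find
$$
c\ge\frac{\phi'}{\phi}=-\frac D{2t}-\rho^2+\frac1{4t^2}\int|\omega|^2d\mu .
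$$
Thus $\int|\omega|\,d\mu\le2t\sqrt{\rho^2+c+D/(2t)}$. The left half of (29) and Jensen's inequality complete the proof of (26).

Finally, let $n_1,n_2,m\in N$ with $\operatorname{dist}_N(n_1,n_2)\le\delta$, and let $Y_1,Y_2$ be the corresponding logarithms in (8). Move $n_1$ to the identity by an isometry. The triangle inequality and (28) then give $|Y_2|\le|Y_1|+\delta$ and $J(Y_2)\le e^{2\rho\delta}J(Y_1)$. Since
$$
\frac{(|Y_1|+\delta)^2}{t_2}\le\frac{|Y_1|^2}{t_1}+\frac{\delta^2}{t_2-t_1},
$$
the ratio $k(t_2|n_2,m)/k(t_1|n_1,m)$ is at least the factor in (27), for every $m$.

The map $\exp_{x'}X\mapsto e^X$ from $M$ to $N$ does not increase lengths. This follows from (11) and $\frac{\sinh(y/2)}{y/2}\le\frac{\sinh y}y$. So we may take $n_1=e^{X_1}$ and $n_2=e^{X_2}$. Integration against the positive matrix $T(m)$ in (12) gives (27). ∎

In particular, $U(t|x,x')$ is always an invertible map between the fibres. On differential forms of any degree, (25) says that the heat kernel of the Hodge Laplacian, written in the parallel frame, is bounded *below* by the scalar heat kernel. Eq. (27) is a matrix inequality of Li–Yau type [16], with constants that do not depend on the bundle.

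Combining (25) with the known domination $\|U\|\le F_0$ [17] we obtain
$$
e^{-t\mathcal C}F_0\le\mathcal P^{-1}U\le F_0\cdot\mathbb 1 . \tag{30}
$$
So, for bounded times and at all distances, every eigenvalue of $\mathcal P^{-1}U$ obeys the sharp scalar estimates of [7]. In the opposite regime, $t\ge1$ with $r$ bounded, (26) shows that $\mathcal P^{-1}U$ is comparable to its diagonal value, whose asymptotics is given in [4].

## 5. Heat kernel on the group of isometries

Since $W$ does not depend on $\tau$, one can sum (6) over all representations. Let now $G$ be any connected group with Lie algebra $\mathfrak g$ and finite centre, so that $H$ is compact. Consider
$$
\Box_\kappa=\sum_aP_a^2+\kappa\sum_jL_j^2,\qquad\kappa\ge0 . \tag{31}
$$
For $\kappa>0$ this is the Laplacian of a left-invariant Riemannian metric. For $\kappa=0$ it is the sub-Laplacian of the Cartan decomposition. It is essentially self-adjoint on $C_c^\infty(G)$ and, since $[\mathfrak p,\mathfrak p]=\mathfrak h$, it has a smooth heat kernel [18]. We write this kernel as $Q_\kappa(t|g^{-1}g')$, with respect to the Haar measure $dx\,dh$.

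Let $d_\tau$ and $c_\tau$ be the dimension and the value of $\mathcal C$ for an irreducible representation $\tau$ of $H$. The heat kernel of $H$, continued to complex arguments, is
$$
q(t|e^{i\omega}h)=\frac1{\operatorname{vol}H}\sum_\tau d_\tau\,e^{-tc_\tau}\operatorname{tr}\left(e^{i\tau(\omega)}\tau(h)\right).
$$

**Theorem 4.** *For all $\kappa\ge0$, $t>0$, $X\in\mathfrak p$ and $h\in H$,*
$$
Q_\kappa(t|e^Xh)=\int_{\mathfrak h}d\omega\;W(t|X,\omega)\;q\big((1+\kappa)t\,\big|\,e^{i\omega}h\big), \tag{32}
$$
*and the integral converges absolutely.*

**Proof.** On the components of a section of type $\tau$ the operator $\Box_\kappa$ acts as $\Box-\kappa c_\tau$. Comparing the two heat kernels and using Theorem 1 we get
$$
\int_Hdh\;Q_\kappa(t|e^Xh)\,\tau(h)^{-1}=e^{-(1+\kappa)tc_\tau}\int_{\mathfrak h}d\omega\;W(t|X,\omega)\,e^{i\tau(\omega)} . \tag{33}
$$
These are the Fourier coefficients of a smooth function on $H$. Their trace norms, weighted by $d_\tau$, are therefore summable. The matrices (33) are positive, so this means
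$$
\sum_\tau d_\tau\,e^{-(1+\kappa)tc_\tau}\int_{\mathfrak h}d\omega\;W(t|X,\omega)\operatorname{tr}e^{i\tau(\omega)}<\infty .
$$
Since $|\operatorname{tr}(e^{i\tau(\omega)}\tau(h))|\le\operatorname{tr}e^{i\tau(\omega)}$, we may interchange the sum and the integral in the Fourier inversion formula. This gives (32). ∎

For $\kappa=0$, integrals of this kind were known for $SL(2,\mathbb R)$ and for the anti-de Sitter fibrations over spaces of rank one [19]. Sub-Laplacians on compact groups are treated in [20]. In the Riemannian case, spectral expressions have been given for $SL(2,\mathbb R)$ and proposed for split and complex groups [21]. Formula (32) holds for every connected semisimple group with finite centre and without compact factors.

## 6. Concluding remarks

We have shown that the integral over the isotropy algebra, introduced in [1] to generate the diagonal heat coefficients, has an exact two-point version valid for any spin and any rank. Two choices make it work. The contour is taken along $i\mathfrak h$, and the group element is ordered symmetrically as $e^{X/2}e^{i\omega}e^{X/2}$. This element is then a positive matrix, so its logarithm exists globally and the integrand has no singularities. No regularization, spherical function or Plancherel measure is needed.

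The exact statements concern spaces of noncompact type. For compact type we have obtained the complete expansion (24) near the diagonal, but not the contributions of the other geodesics joining the two points. The case of pseudo-Euclidean signature, also raised in [1], is not covered, because the positivity used above is lost there.
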